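\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fF}{f^{\{F\}}}
\newcommand{\fI}{f^{\{I\}}}
\newcommand{\fE}{f^{\{E\}}}
\newcommand{\sI}{s^{\{I\}}}
\newcommand{\sE}{s^{\{E\}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\Pc}{\mathcal{P}}

\title{The Optimal Stiff Order of\\ Implicit-Explicit Multirate Infinitesimal Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work determines the accuracy that a multirate time integrator can guarantee when its fast process and its slow implicit process are both arbitrarily stiff and are never solved together. We allow any nonlinear one-sided Lipschitz fast term, a symmetric linear implicit term $-Ay$, and an explicit term as strong as advection. Suppose that the slow tendencies have $q$ bounded time derivatives, and that those of the implicit tendency stay bounded after multiplication by $A^\sigma$. We prove that the smallest worst-case error attainable with $N$ slow operations is of exact order $N^{-\min\{q,\,2\sigma+1\}}$. The lower bound holds for every deterministic algorithm, even with unlimited work on the fast time scale. In particular, no solve-decoupled multirate or splitting method is B-convergent of order greater than one. The upper bound is attained, for every $q$ and $\sigma$, by a new class of implicit-explicit multirate infinitesimal flux-relaxation (IMEX-MRI-FR) methods. After a short start-up phase, these use two fast initial-value problems and a fixed number of slow solves per step. Their error constants are independent of both stiffnesses and of the dimension.
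\end{abstract}

\section{Introduction}

Multiphysics simulations are usually assembled from separate solvers for the individual processes, and the time integrator must couple these accurately. Its accuracy can be measured in two ways. The \emph{classical} order describes the error for a fixed problem, with constants that grow with the Jacobians. The \emph{stiff} order describes the error uniformly over problems of any stiffness. Since implicit and multirate methods exist in order to step over the stiff time scales, it is the stiff order that describes their intended use.

The classical theory of multirate infinitesimal (MRI) methods is well developed. It covers multirate infinitesimal step and MRI-GARK methods \cite{WKG,Sandu}, the implicit-explicit IMEX-MRI-GARK methods of Chinomona and Reynolds \cite{CR}, their stage-restart successors \cite{FRR}, and recently a general B-series calculus \cite{GS}.

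The stiff theory is much less complete. Suitable implicit Runge--Kutta methods applied to the whole system are B-convergent of any desired order: their errors depend only on the smoothness of the solution and on a one-sided Lipschitz constant \cite{FSU}. Uniform bounds are also available for separate treatment when only one process is stiff \cite{LCR,EO}. When two stiff processes are treated separately, order reduction has been established for particular splittings \cite{VS,Sportisse,DM}. Bounds of full order typically require that products of the operators, applied to the solution, be bounded \cite{HO}, which cannot be expected uniformly in the fast time scale. Decoupling is also known to restrict linear stability \cite{RLSWS}.

As in \cite{CR}, we study the initial-value problem (IVP)
\begin{equation}\label{eq:ode}
 y'=\fI(t,y)+\fE(t,y)+\fF(t,y),\qquad t\in[0,T],\qquad y(0)=y_0\in\R^d,
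\end{equation}
whose terms are slow and stiff, slow and nonstiff, and fast. The model is diffusion, advection and reaction, and accordingly we take $\fI(t,y)=-Ay$ with $A$ symmetric positive semidefinite. An MRI method advances \eqref{eq:ode} through fast IVPs
\[
 v'(t)=\fF(t,v(t))+g(t),
\]
regarded as exactly solvable, in which a polynomial $g$ carries the slow tendencies. The method is \emph{solve-decoupled} if no implicit equation involves both $\fI$ and a fast IVP. On the finer grid of a stiff advection-diffusion-reaction test, the solve-decoupled IMEX methods of orders three and four in \cite{CR} converged at rates between $2.4$ and $2.7$. This raises the question of whether better methods can remove order reduction, or whether some of it is the price of decoupling.

We are not aware of a previous answer, and this paper gives an exact one. Let $q$ count the bounded time derivatives of the slow tendencies, and let $\sigma\ge0$ measure the spatial regularity of the implicit tendency in powers of $A$. We show that the best error that a decoupled algorithm can guarantee with $N$ slow operations is, up to constant factors,
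\begin{equation}\label{eq:rate}
 N^{-p},\qquad p=\min\{q,\;2\sigma+1\}.
\end{equation}
Thus smoothness in time alone ($\sigma=0$), which gives fully implicit methods any order, gives decoupled methods order one. On the other hand, each power of $A$ is worth two further orders, and no smoothness or commutativity of $\fF$ is needed. We construct solve-decoupled IMEX multirate methods that attain \eqref{eq:rate} (Theorem~\ref{thm:upper}), and prove that no decoupled algorithm improves on them (Theorem~\ref{thm:lower}).

\section{Implicit-Explicit Multirate Infinitesimal Flux-Relaxation Methods}\label{sec:methods}

We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm, and fix $T>0$, $L\ge0$ and $M>0$. The slow tendencies along the exact solution are
\[
 \sI(t):=-Ay(t),\qquad \sE(t):=\fE(t,y(t)),\qquad s:=\sI+\sE .
\]
We call a function on $[0,T]$ \emph{$q$-smooth} if it is $C^q$ and its derivatives of orders $0,\dots,q$ are bounded in norm by $M$.

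\begin{definition}[Problem class]\label{def:class}
Let $q\ge1$ be an integer and let $\sigma\ge0$. The class $\Pc(q,\sigma)$ consists of the problems \eqref{eq:ode}, in any dimension $d$ and with continuous $\fF$ and $\fE$, such that for all $t,u,v$:
\begin{itemize}
\item[(a)] $\langle \fF(t,u)-\fF(t,v),u-v\rangle\le L|u-v|^2$;
\item[(b)] $\fI(t,v)=-Av$, with $A$ symmetric positive semidefinite;
\item[(c)] $|\fE(t,u)-\fE(t,v)|\le|G(u-v)|$, for a matrix $G$ with $|Gv|^2\le L^2(|v|^2+\langle Av,v\rangle)$;
\item[(d)] the functions $(I+A)^\sigma\sI$, $\sE$ and $Gy$ are $q$-smooth.
\end{itemize}
\end{definition}

No bound is placed on $A$ or on the Lipschitz constant of $\fF$. Components of $y$ that the slow terms do not see, namely those in $\ker A\cap\ker G$, may vary arbitrarily fast. Smoothness of the individual tendencies is the customary hypothesis in stiff analyses of splitting methods; see for instance \cite{HH}.

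Our methods use $N$ steps of linearly increasing size,
\[
 h:=\frac{2T}{N(N+1)},\qquad H_n:=nh\le\frac{2T}{N},\qquad t_n:=H_1+\dots+H_n,\qquad t_0:=0 .
\]
We identify a function $z$ on $[0,T]$ with the sequence $z^n(\theta):=z(t_{n-1}+\theta H_n)$, $\theta\in[0,1]$, and set $z^n:=0$ for $n\le0$. Below, ``polynomial'' means an $\R^d$-valued polynomial in $\theta$ of degree less than $q$. Let $\Pi$ be the $L^2(0,1)$ projection onto the polynomials, and let $\Int$ be interpolation at the $q$ Gauss nodes of $[0,1]$.

The methods have one parameter $\kappa\ge1$, and we put $\varepsilon:=\kappa h$. They carry $q$ auxiliary polynomials $m_1^n,\dots,m_q^n$ from step to step. Given a polynomial $z$, the \emph{slow update} $S_n(z)$ is obtained by solving in turn
\begin{subequations}\label{eq:slow}
\begin{equation}\label{eq:slowa}
 \big(I+(n+1)\varepsilon A\big)m_j=z-\sum_{i<j}m_i+(n-1)\varepsilon Am_j^{n-1},\qquad j=1,\dots,q,
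\end{equation}
and then setting
\begin{equation}\label{eq:slowb}
 x:=m_1+\dots+m_q,\qquad S_n(z):=-Ax+\Int\fE\big(t_{n-1}+\theta H_n,x(\theta)\big).
\end{equation}
\end{subequations}

\begin{definition}[IMEX-MRI-FR methods]\label{def:method}
Step $n$ of the IMEX-MRI-FR$q$ method for \eqref{eq:ode} is
\begin{align*}
 &\text{Let: }\begin{cases}
   g_{[0]}:=\sum_{i=1}^q(-1)^{i+1}\binom qi g^{n-i}\ \text{ and }\ K:=2, & n>q,\\[2pt]
   g_{[0]}:=0\ \text{ and }\ K:=2+\lceil q\log_3N\rceil, & n\le q,
 \end{cases}\\
 &\text{For } k=1,\dots,K:\\
 &\quad\begin{cases}
   \text{Solve:} & v_{[k]}'(\theta)=H_n\big(\fF(t_{n-1}+\theta H_n,v_{[k]}(\theta))+g_{[k-1]}(\theta)\big),\quad\theta\in[0,1],\\
   & \text{with } v_{[k]}(0)=y_{n-1},\\
   \text{Let:} & g_{[k]}:=S_n(\Pi v_{[k]}),
 \end{cases}\\
 &\text{Let: } v^n:=v_{[K]},\qquad g^n:=g_{[K]},\qquad y_n:=v^n(1).
\end{align*}
The polynomials $m_j$ and $x$ from the last slow update are stored as $m_j^n$ and $x^n$.
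\end{definition}

The pieces $v^n$ form a continuous approximation $v$ of $y$. The projection $\Pi v_{[k]}$ is given by $q$ moments, which can be accumulated during the fast solve. A step with $n>q$ requires two fast IVPs, $2q$ evaluations of $\fE$, and $2q^2$ linear solves with a single matrix. The first $q$ steps add $O(\log N)$ such operations, so the total cost is $O(N)$.

To see the structure of the method, let $\nabla z^n:=z^n-z^{n-1}$ and
\[
 (\D z)^n:=(n+1)z^n-(n-1)z^{n-1}=2z^n+(n-1)\nabla z^n ,
\]
which is a discrete form of $2\,\frac{d}{dt}(tz)$. By \eqref{eq:slowa}, the stored polynomials satisfy
\begin{equation}\label{eq:relax}
 \varepsilon\D Am_j+m_1+\dots+m_j=\Pi v,\qquad j=1,\dots,q .
\end{equation}
For $\varepsilon=0$ this gives $x=\Pi v$, which is the fully coupled method. For $\varepsilon>0$ the fluxes $Am_j$ have inertia. Within one step they respond only weakly to the fast solution, however large $A$ is, and this is what permits decoupling. Each $m_j$ corrects the lag of its predecessors, which restores high order.

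\begin{remark}
Several ingredients have precedents. Giving inertia to a diffusive flux is the idea behind Cattaneo's hyperbolic heat equation (see \cite{KB}) and the Du Fort--Frankel scheme \cite{DF}. Guermond and Minev \cite{GM} raise the order of artificial compressibility by repeated correction, and the filter in Lemma~\ref{lem:passive} below has the form of iterated Tikhonov regularization. Evaluating slow terms at averages of the fast solution goes back to the mollified impulse method \cite{GSS}, and extrapolating slow data to multirate multistep methods \cite{GW}.
\end{remark}

\section{Energy Stability}\label{sec:stability}

Since $\fF$ is nonlinear and unrelated to $A$, we use energy estimates in place of a scalar test problem. Let $\|\cdot\|$ be the norm of $L^2(0,1;\R^d)$, and let
\[
 (z,w)_n:=\sum_{l=1}^nH_l\int_0^1\langle z^l,w^l\rangle\,d\theta,\qquad \|z\|_n^2:=(z,z)_n
\]
be the inner product and squared norm of $L^2(0,t_n;\R^d)$. We also need the quadratic form
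\[
 Q_n(z):=h\|z\|_n^2+\sum_{l=1}^nH_l^2\|\nabla z^l\|^2+H_n^2\|z^n\|^2 .
\]
In this section and the next, $C_q$ denotes constants that depend only on $q$, and $C$ denotes constants that depend only on $q,\kappa,L,T$.

\begin{lemma}[Difference estimates]\label{lem:D}
For all sequences $z,w$ and all $n\le N$,
\begin{gather}
 \|z\|_n^2\le(\D z,z)_n\le\|\D z\|_n^2,\qquad Q_n(z)\le4h(\D z,z)_n,\label{eq:D1}\\
 |(w,\D z)_n|\le3\|\D w\|_n\,(\D z,z)_n^{1/2}.\label{eq:D2}
\end{gather}
If $z$ is $q$-smooth, then
\begin{equation}\label{eq:D3}
 \|\D^qz\|_N\le CM\qquad\text{and}\qquad \max_\theta|\nabla^qz^n(\theta)|\le CMN^{-q}\quad\text{for } n>q .
\end{equation}
\end{lemma}

\begin{proof}
Using $2\langle a,b\rangle=|a|^2+|b|^2-|a-b|^2$ and $H_l=lh$, the sum telescopes to
\[
 (\D z,z)_n=\|z\|_n^2+\frac12\sum_{l=1}^n(l-1)H_l\|\nabla z^l\|^2+\frac{n+1}2H_n\|z^n\|^2 .
\]
Thus $\|z\|_n^2\le(\D z,z)_n\le\|\D z\|_n\|z\|_n$, which gives the first part of \eqref{eq:D1}. The second part follows because $H_l\le2(l-1)h$ for $l\ge2$, while $H_1^2\|\nabla z^1\|^2\le h\|z\|_n^2$.

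The bilinear form $(w,\D z)_n+(\D w,z)_n$ is symmetric and positive, so by the Cauchy--Schwarz inequality
\[
 |(w,\D z)_n|\le2(\D w,w)_n^{1/2}(\D z,z)_n^{1/2}+\|\D w\|_n\|z\|_n .
\]
Together with \eqref{eq:D1}, this proves \eqref{eq:D2}.

For \eqref{eq:D3}, write $z^n(\theta)=z(\tau(n))$ with $\tau(\xi)=h\big(\xi(\xi-1)/2+\theta\xi\big)$. On $1\le\xi\le N$ we have $0\le\tau\le T$, $|\tau'|\le2T/N$ and $|\tau''|\le2T/N^2$. The chain rule therefore gives
\[
 |\nabla^iz^n(\theta)|\le CMN^{-i}\qquad\text{for } 0\le i\le\min\{q,n-1\}.
\]
This contains the second bound. Next let $[n]_i:=(n-1)(n-2)\cdots(n-i)$. The identity
\[
 (n-1)\nabla\big([n]_i\nabla^iz^n\big)=i\,[n]_i\nabla^iz^n+[n]_{i+1}\nabla^{i+1}z^n
\]
shows that $(\D^qz)^n$ is a fixed linear combination of the terms $[n]_i\nabla^iz^n$, $0\le i\le q$. Such a term vanishes if $i\ge n$, and is bounded by $CM$ otherwise.
\end{proof}

We now define
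\[
 J_n:=\big(I+(n+1)\varepsilon A\big)^{-1},\qquad W:=I-(I+\varepsilon A\D)^{-1}=\varepsilon A\D(I+\varepsilon A\D)^{-1},
\]
and note that
\begin{equation}\label{eq:J}
 0\le AJ_n^2\le AJ_n\le\frac{1}{(n+1)\varepsilon}I\le\frac1{\kappa H_n}I .
\end{equation}
The operators $A$, $\D$, $W$ and $\Pi$ commute. By \eqref{eq:D1} we have $(A\D w,w)_n\ge0$, and hence $\|w+\varepsilon A\D w\|_n^2\ge\|w\|_n^2+\|\varepsilon A\D w\|_n^2$. Thus both $W$ and $(I+\varepsilon A\D)^{-1}$ are contractions in every norm $\|\cdot\|_n$.

\begin{lemma}[Dissipation of the relaxation]\label{lem:passive}
Given $z$, let $\mu_1,\dots,\mu_q$ solve
\begin{equation}\label{eq:mu}
 \varepsilon\D A\mu_j+\mu_1+\dots+\mu_j=z,\qquad j=1,\dots,q,
\end{equation}
and put
\[
 \mu:=\sum_{j=1}^q\mu_j,\qquad \E_n:=\sum_{j=1}^q\Big(\varepsilon(\D A\mu_j,A\mu_j)_n+\tfrac12\|A^{1/2}\mu_j\|_n^2\Big).
\]
Then $\mu=(I-W^q)z$, and
\begin{equation}\label{eq:passive}
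 (A\mu,z)_n\ge\E_n,\qquad Q_n(A\mu)+\sum_{l=1}^nH_l^2\|AJ_lz^l\|^2\le\frac{C_q}\kappa\E_n .
\end{equation}
\end{lemma}

\begin{proof}
The residuals $z_j:=z-\mu_1-\dots-\mu_j$ satisfy $(I+\varepsilon A\D)\mu_j=z_{j-1}$. Hence $z_j=Wz_{j-1}$ and $\mu=z-W^qz$. Taking the inner product of \eqref{eq:mu} with $A\mu_j$ and summing over $j$ gives
\[
 (A\mu,z)_n=\E_n+\tfrac12\|A^{1/2}\mu\|_n^2 .
\]
By \eqref{eq:D1} and $h=\varepsilon/\kappa$, we have $\sum_jQ_n(A\mu_j)\le4\E_n/\kappa$, and so $Q_n(A\mu)\le4q\E_n/\kappa$. Finally, \eqref{eq:mu} with $j=1$ reads $z^l=\mu_1^l+2\varepsilon A\mu_1^l+(l-1)\varepsilon\nabla A\mu_1^l$. By \eqref{eq:J},
\[
 H_l\|AJ_lz^l\|\le(H_l/\kappa)^{1/2}\|A^{1/2}\mu_1^l\|+2h\|A\mu_1^l\|+H_l\|\nabla A\mu_1^l\| .
\]
Since $h\le H_l$, the squares of these quantities sum to at most $3\kappa^{-1}\|A^{1/2}\mu_1\|_n^2+12Q_n(A\mu_1)$, which completes the proof.
\end{proof}

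The accepted fast solution $v^n$ is driven by $g_{[K-1]}$, whereas the forcing that corresponds to \eqref{eq:relax} is $g^n=g_{[K]}$. This mismatch is the error due to decoupling. We express it through
\[
 \zeta^n:=\Pi\big(v_{[K-1]}-v_{[K]}\big),\qquad X_n:=I-(I-J_n)^q,
\]
where $0\le X_n\le I$ and $X_n\le qJ_n$.

\begin{lemma}[Decoupling error]\label{lem:iter}
Let $\kappa\ge12q$ and let $N$ be sufficiently large, depending only on $q,L,T$. Then in step $n$,
\begin{equation}\label{eq:mismatch}
 g_{[K-1]}=g^n-AX_n\zeta^n+\beta^n,\qquad\|\beta^n\|\le CH_n^{-1/2}\|\zeta^n\|,
\end{equation}
and
\begin{equation}\label{eq:zeta}
 \|\zeta^n\|\le\begin{cases}4H_n\|\nabla^qg^n\|,&n>q,\\ 4N^{-q}H_n\|g^n\|,&n\le q.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Take $N$ so large that $e^{LH_n}\le2$. By assumption (a), two solutions $w,\tilde w$ of the fast IVP with forcings $g,\tilde g$ satisfy
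\begin{equation}\label{eq:fast}
 \max_\theta|w(\theta)-\tilde w(\theta)|\le2\big(|w(0)-\tilde w(0)|+H_n\|g-\tilde g\|\big).
\end{equation}
Gauss quadrature has positive weights and is exact for squares of polynomials. Hence (c) gives, for any continuous $w,\tilde w$,
\begin{equation}\label{eq:gauss}
 \|\Int\fE(\cdot,w)-\Int\fE(\cdot,\tilde w)\|\le\|G\,\Int(w-\tilde w)\| .
\end{equation}
The map $z\mapsto x$ in \eqref{eq:slow} is affine with linear part $X_n$. Thus $S_n(z+\zeta)-S_n(z)=-AX_n\zeta+\beta$, where by \eqref{eq:J} and \eqref{eq:gauss},
\[
 \|AX_n\zeta\|\le\frac q{\kappa H_n}\|\zeta\|,\qquad
 \|\beta\|\le\|GX_n\zeta\|\le L\Big(1+\frac q{\kappa H_n}\Big)^{1/2}\|\zeta\| .
\]
This proves \eqref{eq:mismatch}. Together with \eqref{eq:fast}, it also shows that the map $g_{[k-1]}\mapsto g_{[k]}$ has Lipschitz constant at most $2q/\kappa+2L(H_n^2+H_n)^{1/2}$, which is at most $1/3$ for large $N$. Therefore $\|g_{[K]}-g_{[1]}\|\le\frac12\|g_{[1]}-g_{[0]}\|$, so that $\|g_{[1]}-g_{[0]}\|\le2\|g^n-g_{[0]}\|$ and
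\[
 \|\zeta^n\|\le2H_n\|g_{[K-2]}-g_{[K-1]}\|\le4\cdot3^{2-K}H_n\|g^n-g_{[0]}\| .
\]
The choices of $g_{[0]}$ and $K$ in Definition~\ref{def:method} now give \eqref{eq:zeta}.
\end{proof}

\section{Uniform Convergence}\label{sec:convergence}

Let $p$ be as in \eqref{eq:rate} and put $\delta:=MN^{-p}$. The classes $\Pc(q,\sigma)$ shrink as $\sigma$ grows, so in this section we may assume that $\sigma\le(q-1)/2$ and $p=2\sigma+1$. We first estimate the lag of the relaxation on the exact solution. The exponent $2\sigma+1$ appears here, because $\varepsilon$ is of size $N^{-2}$.

\begin{lemma}[Relaxation error]\label{lem:cons}
For a problem in $\Pc(q,\sigma)$, the function $r:=W^q\Pi y$ satisfies
\[
 \|r\|_N+\|A^{1/2}r\|_N+\varepsilon^{1/2}\|\D Ar\|_N\le C\delta .
\]
\end{lemma}

\begin{proof}
On $\ker A$ we have $W=0$. On the eigenspace of an eigenvalue $\lambda>0$, the contraction properties above and $\|z\|_N\le\|\D z\|_N$ give
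\[
 \|W^qz\|_N\le\min\{1,(\varepsilon\lambda)^j\}\,\|\D^jz\|_N\le(\varepsilon\lambda)^\alpha\|\D^jz\|_N
\]
for integers $j\le q$ and $0\le\alpha\le j$. We apply this to the component of $\Pi y$ with $j=q$ and $\alpha\in\{\sigma+1,\sigma+\frac12\}$, and to that of $\D\Pi y$ with $j=q-1$ and $\alpha=\sigma$. Summing squares over the eigenspaces, we obtain
\[
 \|r\|_N+\|A^{1/2}r\|_N+\varepsilon^{1/2}\|\D Ar\|_N\le\big(\varepsilon^{\sigma+1}+2\varepsilon^{\sigma+1/2}\big)\|\Pi\D^qA^{\sigma+1}y\|_N .
\]
The last norm is at most $CM$ by (d) and \eqref{eq:D3}, and $\varepsilon\le2\kappa TN^{-2}$.
\end{proof}

\begin{theorem}[Uniform convergence]\label{thm:upper}
For each $q\ge1$ there is a number $\kappa_q$, depending only on $q$, with the following property. For $\kappa\ge\kappa_q$ there are $C$ and $N_0$, depending only on $q,\kappa,L,T$, such that the IMEX-MRI-FR$q$ method satisfies
\[
 \max_{0\le t\le T}|v(t)-y(t)|\le C\,M\,N^{-\min\{q,\,2\sigma+1\}}
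\]
for every $N\ge N_0$, every $\sigma\ge0$ and every problem in $\Pc(q,\sigma)$.
\end{theorem}

\begin{proof}
Let $e:=v-y$, and define $\mu_j$, $\mu$ and $\E_n$ by Lemma~\ref{lem:passive} with $z=\Pi e$.

We first decompose the forcing. By \eqref{eq:relax} and Lemma~\ref{lem:passive},
\[
 x=(I-W^q)\Pi v=\Pi y+\mu-r .
\]
Setting $s_H:=\Pi\sI+\Int\sE$ and $\eta:=\Int\fE(\cdot,x)-\Int\sE$, we therefore have
\begin{equation}\label{eq:g}
 g=s_H-A\mu+Ar+\eta .
\end{equation}
Polynomial approximation, (d) and \eqref{eq:D3} give
\begin{equation}\label{eq:sH}
 \|s_H^l\|\le CM,\qquad\|s_H^l-s^l\|\le C\delta,\qquad\|\nabla^qs_H^l\|\le C\delta\quad(l>q).
\end{equation}
By \eqref{eq:gauss}, $\|\eta\|_n\le\|G\mu-Gr+(\Pi-\Int)Gy\|_n$. Using (c), (d), Lemma~\ref{lem:cons} and $\|\mu\|_n\le2\|e\|_n$, we find
\begin{equation}\label{eq:eta}
 \|\eta\|_n\le C\big(\|e\|_n+\E_n^{1/2}+\delta\big).
\end{equation}

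We next bound the accumulated decoupling error $Z_n:=\sum_{l\le n}\|\zeta^l\|^2$. We have $H_l\le qh$ for $l\le q$, and $H_l\le qH_{l-i}$ for $l>q$ and $0\le i<q$. Hence every sequence $z$ satisfies
\[
 \sum_{l\le\min\{n,q\}}H_l^2\|z^l\|^2+\sum_{q<l\le n}H_l^2\|\nabla^qz^l\|^2\le C_qQ_n(z).
\]
Inserting \eqref{eq:g} into \eqref{eq:zeta}, and using \eqref{eq:sH} for the term $s_H$, gives
\[
 Z_n\le C_q\big(Q_n(A\mu)+Q_n(Ar)+Q_n(\eta)\big)+C\delta^2 .
\]
The first term is bounded in \eqref{eq:passive}. For the second, $Q_n(Ar)\le4h\|\D Ar\|_N^2\le C\delta^2$ by \eqref{eq:D1} and Lemma~\ref{lem:cons}. For the third, $H_l\le2T/N$ and $H_l\le2H_{l-1}$ for $l\ge2$ imply $Q_n(\eta)\le CN^{-1}\|\eta\|_n^2$. With \eqref{eq:eta} we conclude that
\begin{equation}\label{eq:Z}
 Z_n+Q_n(A\mu)+Q_n(Ar)+Q_n(\eta)\le\Big(\frac{C_q}\kappa+\frac CN\Big)\E_n+C\big(\|e\|_n^2+\delta^2\big).
\end{equation}

We now derive the energy estimate. On step $l$, the functions $v$ and $y$ solve the fast equation with forcings $g_{[K-1]}$ and $s^l$. By \eqref{eq:mismatch} and \eqref{eq:g}, the difference of these forcings is
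\begin{equation}\label{eq:xi}
 \xi^l=-A\mu^l-AX_l\zeta^l+\beta^l+Ar^l+\eta^l+(s_H^l-s^l),
\end{equation}
and assumption (a) yields
\begin{equation}\label{eq:energy}
 \tfrac12|e(t_n)|^2\le L\|e\|_n^2+(\xi,e)_n .
\end{equation}
We estimate the contributions to $(\xi,e)_n$ in order, replacing $e$ by $\Pi e$ when the other factor is a polynomial. The first one is dissipative: by \eqref{eq:passive},
\[
 -(A\mu,e)_n\le-\E_n .
\]
Since $AX_l$ is symmetric, and $0\le X_l\le qJ_l$ are functions of $A$, the second bound in \eqref{eq:passive} gives
\[
 |(AX\zeta,e)_n|\le\sum_{l\le n}\|\zeta^l\|\;qH_l\|AJ_l\Pi e^l\|\le Z_n+\frac{C_q}\kappa\E_n .
\]
By \eqref{eq:mismatch},
\[
 |(\beta,e)_n|\le C\sum_{l\le n}\|\zeta^l\|\,H_l^{1/2}\|e^l\|\le Z_n+C\|e\|_n^2 .
\]
For the relaxation error we substitute $\Pi e=\varepsilon\D A\mu_1+\mu_1$. Then \eqref{eq:D2} and Lemma~\ref{lem:cons} give
\[
 |(Ar,e)_n|\le3\varepsilon\|\D Ar\|_n(\D A\mu_1,A\mu_1)_n^{1/2}+\|A^{1/2}r\|_n\|A^{1/2}\mu_1\|_n\le C\delta\,\E_n^{1/2}.
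\]
Lastly, by \eqref{eq:sH} and \eqref{eq:eta},
\[
 |(\eta+s_H-s,e)_n|\le C\big(\|e\|_n+\E_n^{1/2}+\delta\big)\|e\|_n .
\]
We insert these bounds and \eqref{eq:Z} into \eqref{eq:energy}. Young's inequality then gives
\[
 \tfrac12|e(t_n)|^2+\E_n\le\Big(\frac14+\frac{C_q}\kappa+\frac CN\Big)\E_n+C\big(\|e\|_n^2+\delta^2\big).
\]
Choose $\kappa_q\ge12q$ with $C_q/\kappa_q\le1/8$. For a given $\kappa\ge\kappa_q$, choose $N_0$ so that Lemma~\ref{lem:iter} applies and $C/N_0\le1/8$. It follows that
\begin{equation}\label{eq:nodal}
 |e(t_n)|^2+\E_n\le C\big(\|e\|_n^2+\delta^2\big),\qquad n\le N .
\end{equation}

It remains to control $e$ between the nodes. By \eqref{eq:xi}, the bounds in the proof of Lemma~\ref{lem:iter}, and $H_n^2\|z^n\|^2\le Q_n(z)$,
\[
 H_n^2\|\xi^n\|^2\le C\big(Z_n+Q_n(A\mu)+Q_n(Ar)+Q_n(\eta)+\delta^2\big).
\]
By \eqref{eq:Z} and \eqref{eq:nodal}, this is at most $C(\|e\|_n^2+\delta^2)$. Using \eqref{eq:fast}, and \eqref{eq:nodal} at $t_{n-1}$, we arrive at
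\[
 \max_\theta|e^n(\theta)|^2\le C\delta^2+C\sum_{l=1}^nH_l\max_\theta|e^l(\theta)|^2 .
\]
After enlarging $N_0$ so that $CH_N\le1/2$, the discrete Gronwall inequality gives $\max_t|e(t)|\le C\delta$.
\end{proof}

\begin{remark}
The method does not depend on $\sigma$, so it attains the rate \eqref{eq:rate} without knowing the regularity of the problem. Inhomogeneous boundary data of the form $\fI=-A(y-w(t))$, with a known $C^1$ function $w$, are covered by taking $y-w$ as the unknown and moving $-w'$ into $\fF$.
\end{remark}

\section{Order Barriers}\label{sec:barriers}

We now show that Theorem~\ref{thm:upper} cannot be improved. So that the result does not depend on any format of stages or coefficients, we restrict only the way in which a method accesses $A$.

\begin{definition}[Decoupled algorithms]\label{def:alg}
A \emph{decoupled algorithm of cost $N$} is a deterministic procedure that is given $d$, $y_0$, $\fF$ and $\fE$ in full, and returns an approximation $\hat y$ of $y(T)$. It learns about $A$ only through at most $N$ \emph{slow operations}
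\[
 z_i\mapsto\psi_i(A)z_i .
\]
The vector $z_i\in\R^d$ and the function $\psi_i:[0,\infty)\to\R$ are arbitrary, and may depend on all earlier results. All other computation is free.
\end{definition}

An evaluation of $\fI$, an implicit solve with any real shift, and the action of an exponential or $\varphi$-function of $A$ are each one slow operation. Their complex counterparts take at most four. The definition therefore includes solve-decoupled IMEX-MRI-GARK and stage-restart methods, operator splittings with real or complex coefficients, and their multistep, extrapolated, deferred-correction and adaptive variants. IMEX-MRI-FR methods with $N$ steps have cost $O(N)$.

Our proof adapts two devices from the complexity theory of optimization. One is the resisting oracle of Nemirovsky \cite{Nem}, applied to proximal operations in \cite{WS}. The other is the splitting of a tridiagonal matrix into alternate edges, used for distributed optimization by Arjevani and Shamir \cite{AS}.

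\begin{theorem}[Order barrier]\label{thm:lower}
There is a constant $c>0$, depending only on $q,\sigma,T$, such that the following holds for every $N\ge1$ and every decoupled algorithm of cost $N$.
\begin{itemize}
\item[(i)] There is a linear problem in $\Pc(q,\sigma)$ with $|\hat y-y(T)|\ge cMN^{-(2\sigma+1)}$. In this problem $\fE=0$, the Jacobian of $\fF$ is symmetric negative semidefinite, and $y$, $y'$ and $\fF(t,y(t))$ are also $q$-smooth.
\item[(ii)] There is a linear problem in $\Pc(q,\sigma)$, with $\fE=0$, such that $|\hat y-y(T)|\ge cMN^{-q}$.
\end{itemize}
\end{theorem}

\begin{proof}
In this proof $G=0$, and $C$ depends only on $q,\sigma,T$. In each part we exhibit two problems that give the algorithm identical information. Its error on one of them is then at least half the distance between their solutions at time $T$. We may assume that exactly $N$ slow operations are used.

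We begin with (i). Let $\ell:=N+1$, and split $\R^d=U\oplus V$ orthogonally with $\dim U=\dim V=4\ell+N$. Let $P_V$ be the orthogonal projection onto $V$. For orthonormal vectors $u_1,\dots,u_{4\ell}\in U$ and $w_1,\dots,w_{4\ell}\in V$, to be chosen below, the vectors
\[
 \chi_j:=\tfrac12(u_j-w_j-u_{j+1}-w_{j+1}),\qquad1\le j<4\ell,
\]
are orthonormal. We take $y_0:=0$ and
\begin{equation}\label{eq:hard}
 A:=2\lambda\sum_j\chi_j\chi_j^T,\qquad B:=2\lambda P_V,\qquad\fF(t,y):=-By+a\,\phi(t)\,b,
\end{equation}
where $a>0$ and
\[
 b:=\ell^{-1/2}\sum_{j\le\ell}u_j,\qquad\phi(t):=\frac{(q+2)t^{q+1}}{T^{q+2}},\qquad\lambda:=\frac{8(q+2)(4\ell)^2}{T}.
\]

We first check the regularity of this problem. For $i\le q+1$, the derivative $y^{(i)}$ vanishes at $t=0$ and solves the same equation with $\phi^{(i)}$ in place of $\phi$. Since $A+B\ge0$, this gives $|y^{(i)}|\le Ca$. For $i\le q$ it follows that
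\[
 |A^{1/2}y^{(i)}|^2\le\langle(A+B)y^{(i)},y^{(i)}\rangle=\langle a\phi^{(i)}b-y^{(i+1)},y^{(i)}\rangle\le Ca^2,
\]
and hence
\[
 |(I+A)^\sigma Ay^{(i)}|\le(1+2\lambda)^\sigma(2\lambda)^{1/2}Ca\le CaN^{2\sigma+1}.
\]
Moreover $\fF(t,y(t))=y'+Ay$. All the required smoothness therefore holds with $a=c_1MN^{-(2\sigma+1)}$, for a sufficiently small $c_1=c_1(q,\sigma,T)>0$.

We next locate $y(T)$. The span of the $u_j$ and $w_j$ contains $b$ and is invariant under $A$ and $B$. It has the orthonormal basis
\[
 \frac{u_1+w_1}{\sqrt2},\ \frac{u_1-w_1}{\sqrt2},\ \frac{u_2+w_2}{\sqrt2},\ \frac{u_2-w_2}{\sqrt2},\ \dots,
\]
whose consecutive differences are $\sqrt2w_1,\sqrt2\chi_1,\sqrt2w_2,\sqrt2\chi_2,\dots$. In this basis, $A+B$ is thus $\lambda$ times the Laplacian of a path with $8\ell$ vertices. Its kernel is spanned by $\bar u:=(4\ell)^{-1/2}\sum_ju_j$, and its other eigenvalues are at least
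\[
 4\lambda\sin^2\frac\pi{16\ell}\ge\frac\lambda{(4\ell)^2}=8\max_{[0,T]}\phi .
\]
Since $|b|=1$, $\langle b,\bar u\rangle=\frac12$ and $\int_0^T\phi\,dt=1$, variation of constants gives $|y(T)-\frac a2\bar u|\le a/8$. The component of $y(T)$ in the span of the $u_j,w_j$ with $j>2\ell$ therefore has norm at least
\begin{equation}\label{eq:tail}
 \frac a{2\sqrt2}-\frac a8>\frac a5 .
\end{equation}

We now choose the vectors while the algorithm runs. Fix $u_j,w_j$ for $j\le\ell+1$, which determines $\fF$. When the algorithm submits $(\psi_i,z_i)$, choose unit vectors $u_{\ell+1+i}\in U$ and $w_{\ell+1+i}\in V$ orthogonal to the vectors chosen earlier and to $z_1,\dots,z_i$. Then return
\begin{equation}\label{eq:answer}
 \psi_i(0)z_i+\big(\psi_i(2\lambda)-\psi_i(0)\big)\sum_{j\le\ell+i}\langle\chi_j,z_i\rangle\chi_j .
\end{equation}
After $N$ operations the vectors with $j\le2\ell$ are fixed. Choose the remaining ones orthogonal to all the $z_i$. The dimensions of $U$ and $V$ leave room for these choices. Since $\chi_j\perp z_i$ for $j>\ell+i$, the answer \eqref{eq:answer} equals $\psi_i(A)z_i$. This remains true if we change the signs of all $u_j,w_j$ with $j>2\ell$. That change leaves $\fF$ unaltered and reverses the component of $y(T)$ estimated in \eqref{eq:tail}. The error on one of the two problems therefore exceeds $a/5$, which proves (i).

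For (ii), let $d=2N$ and $\fF(t,y)=\Omega y$, where $\Omega$ is block diagonal. For $j=1,\dots,N$, the $j$th blocks of $\Omega$ and $y_0$ are
\[
 \frac{2\pi j}T\begin{bmatrix}0&-1\\1&0\end{bmatrix}\qquad\text{and}\qquad\frac a{\sqrt N}\begin{bmatrix}1\\0\end{bmatrix}.
\]
Run the algorithm with $A=0$, and let $P$ be the orthogonal projection onto the complement of $\operatorname{span}\{z_1,\dots,z_N\}$. It has rank at least $N$, and the choice $A=P$ produces the same answers. Let $\tilde y$ and $y$ be the solutions for $A=0$ and $A=P$. Since $|(I+P)^\sigma Py^{(i)}|\le2^\sigma(1+2\pi N/T)^ia$, both problems lie in $\Pc(q,\sigma)$ when $a=c_2MN^{-q}$ with $c_2=c_2(q,\sigma,T)>0$ sufficiently small.

Orthogonality of the trigonometric functions gives $\int_0^T\tilde y\tilde y^T\,dt=\frac{Ta^2}{2N}I$, and so $\int_0^T|P\tilde y|^2dt\ge Ta^2/2$. Put $\Theta:=\int_0^T|Py|^2dt$. Variation of constants gives $|y(t)-\tilde y(t)|\le(T\Theta)^{1/2}$, so the triangle inequality yields
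\[
 (T/2)^{1/2}a\le(1+T)\,\Theta^{1/2}.
\]
Finally, $|\tilde y(T)|=a$ and $|y(T)|^2=a^2-2\Theta$. Therefore
\[
 |\tilde y(T)-y(T)|\ge\frac\Theta a\ge\frac{Ta}{2(1+T)^2},
\]
which proves (ii).
\end{proof}

\begin{corollary}[Optimal stiff order]\label{cor:opt}
There are constants $c,C>0$, depending only on $q,\sigma,L,T$, such that for all sufficiently large $N$,
\[
 cMN^{-\min\{q,2\sigma+1\}}\le\inf\ \sup_{\Pc(q,\sigma)}|\hat y-y(T)|\le CMN^{-\min\{q,2\sigma+1\}},
\]
where the infimum is over all decoupled algorithms of cost $N$. Moreover, no decoupled method with a bounded number of slow operations per step is B-convergent of order greater than one.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{thm:lower}. The upper bound is Theorem~\ref{thm:upper} with a number of steps proportional to $N$. For the last statement, take $\sigma=0$ and any $q$ in Theorem~\ref{thm:lower}(i). Each term of that problem is dissipative, the solution and all tendencies are $q$-smooth, and the error is at least $cM/N$.
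\end{proof}

\begin{remark}
On the problems \eqref{eq:hard}, a $q$-stage Radau IIA method applied to the whole system converges with order $q$ uniformly \cite{FSU}. The barrier is thus caused by decoupling. It also applies to a solve-coupled MRI method whose stage equations are solved by iterating between fast IVPs and slow solves, since all slow operations are counted. With $\sigma=0$, any such iteration needs a number of slow operations at least proportional to $M/\mathrm{tol}$ to guarantee an error $\mathrm{tol}$.
\end{remark}

The dimension of \eqref{eq:hard} grows with $N$ because the algorithm is arbitrary. Standard methods already fail on very small systems. Call a decoupled algorithm \emph{linear} if, on problems $y'=-Ay-By+\phi(t)b$, $y_0=0$, with $A$ and $B$ symmetric positive semidefinite, it returns $R(A,B)b$. Here $R$ is a finite sum of products of functions of $A$ and functions of $B$, and the formula for $R$ may depend on $\phi$ but not on $A$, $B$, $b$ or $d$. The methods listed after Definition~\ref{def:alg} are linear when their coefficients and step sizes are prescribed in advance.

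\begin{corollary}[Two components suffice]\label{cor:two}
For linear decoupled algorithms, Theorem~\ref{thm:lower}(i) holds, with a smaller $c$, for a problem of dimension at most two.
\end{corollary}

\begin{proof}
Take the problem \eqref{eq:hard} supplied by Theorem~\ref{thm:lower}(i) with $q+1$ in place of $q$. Its matrices $A$ and $B$ are multiples of orthogonal projections. By Jordan's theorem on two projections (see \cite{Halmos}), $\R^d$ is an orthogonal sum of subspaces of dimension at most two that are invariant under both. The exact and numerical solutions split accordingly.

On the $\nu$th subspace, let $e_\nu$ be the norm of the error at time $T$, and let $M_\nu$ be the $H^{q+1}(0,T)$ norm of $\big((I+A)^\sigma Ay,\ y,\ y',\ \fF(t,y)\big)$. Then
\[
 \sum_\nu M_\nu^2\le CM^2,\qquad\sum_\nu e_\nu^2\ge c^2M^2N^{-2(2\sigma+1)} .
\]
Subspaces without forcing have $e_\nu=M_\nu=0$, and all others have $M_\nu>0$. One of the latter must therefore satisfy $e_\nu\ge cC^{-1/2}M_\nu N^{-(2\sigma+1)}$. Since $H^{q+1}(0,T)$ embeds in $C^q[0,T]$, rescaling the forcing on this subspace gives the result.
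\end{proof}

On an irreducible two-dimensional subspace we may take $A=\operatorname{diag}(2\lambda,0)$, and $B$ has rank one. In symmetrized variables, this is one Fourier mode of a diffusing species in fast reversible exchange with an immobile species.

\section{Example IMEX-MRI-FR Methods}

For $q=1$ the polynomials are constants, $\Pi v$ is the mean of the fast solution over the step, and the predictor is $g_{[0]}=g^{n-1}$. The slow update is
\[
 \big(I+(n+1)\varepsilon A\big)m=\Pi v+(n-1)\varepsilon Am^{n-1},\qquad g=-Am+\fE\big(t_{n-1}+\tfrac12H_n,m\big).
\]
This simplest member of the class already has the optimal order when $\sigma=0$. The table lists the cost of a step with $n>q$ for the first four members, together with the smallest $\sigma$ for which any decoupled algorithm can have stiff order $q$ on $\Pc(q,\sigma)$.

\begin{center}
\begin{tabular}{c|cccc}
 order $q$ & fast IVPs & linear solves & evaluations of $\fE$ & required $\sigma$\\\hline
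 1 & 2 & 2 & 2 & $0$\\
 2 & 2 & 8 & 4 & $1/2$\\
 3 & 2 & 18 & 6 & $1$\\
 4 & 2 & 32 & 8 & $3/2$
\end{tabular}
\end{center}

To illustrate the hypotheses, consider the system $u_t=\alpha u_{xx}+\rho u_x+F(u)$ with $\alpha>0$. Discretize it by centered differences on a periodic grid, and scale the unknowns so that $|\cdot|$ is the discrete $L^2$ norm. Let $-A$ be the diffusion matrix, $G$ the advection matrix, $\fE(t,y)=Gy$, and $\fF$ the reaction. Then $|Gv|^2\le(\rho^2/\alpha)\langle Av,v\rangle$, so (c) holds uniformly in the grid. Condition (a) holds whenever $F$ is one-sided Lipschitz, however stiff it is. The first condition in (d) bounds time derivatives of $u_{xx}$ in a discrete $H^{2\sigma}$ norm. Whenever (d) holds uniformly, Theorem~\ref{thm:upper} gives an error bound independent of both the grid and the reaction rates.

\section{Conclusions}

We have determined the best stiff order of decoupled multirate integration on the classes $\Pc(q,\sigma)$. It is $\min\{q,2\sigma+1\}$, with no logarithmic gap between the upper and lower bounds. The lower bound shows that, when two processes are stiff, no choice of order conditions, step sizes or fast solver removes order reduction in general. The IMEX-MRI-FR methods show that every order is nevertheless attainable, for arbitrary one-sided Lipschitz fast dynamics, once the slow tendencies have the regularity that the lower bound requires.

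Several questions remain. We have not optimized $\kappa_q$ or the number of solves, and we report no numerical experiments, so the practical efficiency of the new methods is still to be assessed. The convergence proof assumes exact fast solves and a prescribed step sequence, and it uses the linearity and symmetry of $\fI$. The lower bound carries over at once to any larger problem class, but the matching rates for nonlinear or nonsymmetric $\fI$ are not settled here. Finally, the barrier is a worst-case statement about deterministic algorithms. It would be useful to know which additional properties of a reaction mechanism permit a higher stiff order.

\end{document}
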